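\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\plu}{plu}
\DeclareMathOperator{\dist}{dist}
\newcommand{\DV}{D^{\mathrm{vot}}}
\newcommand{\DC}{D^{\mathrm{cand}}}
\newcommand{\plumatching}{\textsc{PluralityMatching}\xspace}
\newcommand{\cycleveto}{\textsc{CycleVeto}\xspace}
\newcommand{\prunedveto}{\textsc{PrunedVeto}\xspace}
\newcommand{\smartdict}{\textsc{SmartDictatorship}\xspace}

\title{Deterministic Metric Distortion Below $2+\alpha$}
\author{Claude}
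\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voters and candidates lie in an unknown metric space, and a rule that sees only the voters' rankings must pick a candidate of small total distance. Gkatzelis, Halpern, and Shah gave a deterministic rule with distortion $2+\alpha$ when the voters are $\alpha$-decisive. This is optimal for $\alpha=1$. We improve it for every $\alpha<1$ and every election size.

For $n$ voters, we achieve distortion $2+\alpha-2(1-\alpha)/n$. This is exactly optimal for all $\alpha$ when $n$ is even, and for all $n$ when $\alpha=0$. In particular, the optimal distortion of peer selection among an even number $n$ of agents is $2-2/n$. For $m$ candidates and any number of voters, we show that the optimal distortion is $2+\alpha-(1-\alpha)e^{-\Theta(m)}$, and we determine the exponent to within a factor of two. Thus neither the known upper bound nor the known lower bound is tight. Both of our rules run in polynomial time. We also show that randomization strictly helps at $\alpha=0$ for every $m\ge3$.
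\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the metric distortion problem consists of $n$ voters and $m$ candidates in a metric space. The cost of a candidate is its total distance to the voters. A voting rule would like to minimize this cost, but it learns only the order in which each voter ranks the candidates by distance. Its \emph{distortion} is the worst-case ratio between the cost of its choice and the optimal cost.

Anshelevich et al.~\cite{ABEPS} showed that deterministic rules have distortion at least $3$ and can achieve $5$. Munagala and Wang~\cite{MW} lowered the upper bound to $2+\sqrt5$, and Gkatzelis, Halpern, and Shah~\cite{GHS} reached $3$ with their rule \plumatching.

The main theorem of~\cite{GHS} is more precise. Following Anshelevich and Postl~\cite{AP}, call a voter \emph{$\alpha$-decisive} if her favorite candidate is at most $\alpha$ times as far from her as any other candidate. The case $\alpha=1$ is unrestricted. The case $\alpha=0$ includes \emph{peer selection}, in which a group elects one of its own members. It is proved in~\cite[Theorems 1 and 2]{GHS} that the optimal deterministic distortion with $m$ candidates lies between
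\begin{equation}\label{eq:old}
2+\alpha-\frac{1-\alpha}{\lfloor m/2\rfloor}\qquad\text{and}\qquad 2+\alpha .
\end{equation}
The two bounds agree when $\alpha=1$. Closing the gap for $\alpha<1$ is posed there as an open problem, and the gap is noted again in~\cite{AFP}. Kizilkaya and Kempe~\cite{KK22,KK23} later found simpler rules that refine \plumatching. However, every refinement of \plumatching has distortion exactly $2+\alpha$ for each $m\ge3$~\cite[Appendix C]{GHS}. To our knowledge, neither side of~\eqref{eq:old} has been improved for any $m\ge 3$. We ask: \emph{how far below $2+\alpha$ can a deterministic rule go in an election of a given size?}

\subsection{Our Results \& Techniques}

Let $\DV_n(\alpha)$ be the optimal deterministic distortion over elections with $n$ voters. Let $\DC_m(\alpha)$ be the same quantity over elections with $m$ candidates.

In Section~\ref{sec:voters} we give a rule, \cycleveto, whose distortion is at most $2+\alpha-2(1-\alpha)/n$ for all $n$ and $\alpha$. The rule does not need to know $\alpha$. Its guarantee matches the lower-bound election of~\cite{GHS}, and so
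\[
\DV_n(\alpha)=2+\alpha-\frac{2(1-\alpha)}{n}\qquad\text{for every even $n$ and every $\alpha\in[0,1]$.}
\]
A new lower bound gives $\DV_n(0)=2-2/n$ for odd $n$ as well.

The rule rests on a strengthening of the plurality case of the Ranking-Matching Lemma of~\cite{GHS}, proved in Section~\ref{sec:lemma}. That lemma provides a matching among the voters that certifies one candidate. We find a matching that certifies the favorites of \emph{both endpoints of one of its edges}, and we hold a majority vote between these two.

In Section~\ref{sec:candidates} we let the number of voters be unbounded, as in~\cite{GHS}. With $\gamma=(3+\alpha)/2$, we prove
\begin{equation}\label{eq:new}
2+\alpha-\frac{1-\alpha}{2\gamma^{\lfloor m/2\rfloor-2}}
\;\le\;\DC_m(\alpha)\;\le\;
2+\alpha-\frac{1-\alpha}{2\gamma^{m}},
\end{equation}
where the lower bound holds for $m\ge4$ and the upper bound for all $m$. So $2+\alpha$ is not optimal for any finite $m$ when $\alpha<1$. On the other hand, the possible saving is exponentially small in $m$, whereas~\eqref{eq:old} allowed a saving of order $1/m$.

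Both halves of~\eqref{eq:new} come from the same tradeoff. Our second rule, \prunedveto, deletes candidates with few supporters in order to force a winner with many. We show that the gain outweighs the loss once the winner has more than $(1+\alpha)/2$ times as many supporters as all deleted candidates together. Some deletion achieves this with a margin of order $\gamma^{-m}n$. For the lower bound, we build two camps of candidates whose plurality scores grow exactly at the break-even rate.

The same elections show that $\DC_m(0)>2-2/m$ for every $m\ge3$. This answers another question from~\cite{GHS}: randomized rules are strictly better than deterministic ones at $\alpha=0$.

We do not determine $\DC_m(\alpha)$ exactly, since the exponents in~\eqref{eq:new} differ by a factor of two. We also do not determine $\DV_n(\alpha)$ exactly for odd $n$ and $0<\alpha<1$.

\section{Model}\label{sec:model}

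An \emph{election} has a set $V$ of $n\ge2$ voters, a set $C$ of $m$ candidates, and a strict ranking $\succ_v$ of $C$ for each $v\in V$. We write $c\succeq_v c'$ if $c=c'$ or $c\succ_v c'$. The favorite of $v$ is $\tp(v)$, and $v$ is a \emph{supporter} of that candidate. The number of supporters of $c$ is its plurality score $\plu(c)$.

\paragraph{Metrics and Decisiveness.}
A metric $d$ on $V\cup C$ may place distinct voters or candidates at distance zero. It is \emph{consistent} if $c\succeq_v c'$ implies $d(v,c)\le d(v,c')$. It is \emph{$\alpha$-decisive} if $d(v,\tp(v))\le\alpha\, d(v,c)$ for all $v$ and all $c\ne\tp(v)$. The social cost of $c$ is $\SC(c)=\sum_{v\in V}d(v,c)$. Throughout, $\alpha\in[0,1]$ and
\[
\theta=\frac{1-\alpha}{1+\alpha},\qquad \beta=\frac{1+\alpha}{2},\qquad \gamma=1+\beta .
\]
Note that $0\le\theta\le1$ and $1-\beta=\beta\theta$.

\paragraph{Distortion.}
In a given election, let $\dist(a)$ be the least $D\in[1,\infty]$ such that $\SC(a)\le D\cdot\SC(b)$ for every $b\in C$ and every consistent $\alpha$-decisive metric. Then $\DV_n(\alpha)$ and $\DC_m(\alpha)$ are the suprema of $\min_a\dist(a)$ over elections with $n$ voters and with $m$ candidates, respectively.

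\paragraph{Comparing Two Candidates.}
In both upper bounds we fix a consistent $\alpha$-decisive metric, the winner $a$, and a rival $b\neq a$. We then write
\[
r_v=d(v,b),\qquad x_c=d(b,c),\qquad e_v=d(v,a)-d(v,b),
\]
so that $\SC(b)=\sum_v r_v$ and $\SC(a)-\SC(b)=\sum_v e_v$. The following estimates are standard (see~\cite{AP,GHS,CR}).

\begin{lemma}\label{lem:basic}
The following hold for every voter $v$.
\begin{enumerate}
\item[(i)] If $a\succeq_v c$, then $e_v\le x_c$. In particular, $e_v\le x_a$.
\item[(ii)] $x_{\tp(v)}\le(1+\alpha)r_v$.
\item[(iii)] If $\tp(v)=a$, then $e_v\le-(1-\alpha)r_v\le-\theta x_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), $d(v,a)\le d(v,c)\le r_v+x_c$. Part (ii) is trivial if $\tp(v)=b$, and otherwise $x_{\tp(v)}\le r_v+d(v,\tp(v))\le r_v+\alpha r_v$. For (iii), combine $d(v,a)\le\alpha r_v$ with (ii).
\end{proof}

\section{Paired Ranking-Matching Lemma}\label{sec:lemma}

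\begin{definition}
A bijection $M:V\to V$ \emph{certifies} a candidate $a$ if $a\succeq_v\tp(M(v))$ for every $v\in V$.
\end{definition}

The possible outputs of \plumatching are the candidates certified by some bijection. We need one bijection that certifies the favorites of two voters, one of whom is matched to the other. The proof runs Gale's top trading cycles procedure~\cite{SS} on reversed preferences. Eliminating least favorite candidates is the idea behind \textsc{PluralityVeto}~\cite{KK22}, and trading cycles on reversed preferences also appear in the study of the veto core~\cite{KK23}. What we use here is that the entire last cycle is certified.

\begin{lemma}[Paired Ranking-Matching Lemma]\label{lem:paired}
In every election, there are a bijection $M:V\to V$ and a voter $u$ such that $M$ certifies both $\tp(u)$ and $\tp(M(u))$. They can be found in polynomial time.
\end{lemma}
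\begin{proof}
Start with $S=V$ and repeat the following until $S$ is empty. Each $v\in S$ points to a voter in $S$, possibly herself, whose favorite she ranks lowest among the favorites of the voters in $S$. The resulting graph has a directed cycle, which may be a loop. For each $v$ on this cycle, let $M(v)$ be the voter to whom $v$ points. Then remove the cycle from $S$.

The removed cycles partition $V$, so $M$ is a bijection. Let $w$ be any voter on the last cycle. For every $v$, the voter $w$ is still in $S$ when $M(v)$ is defined, and hence $\tp(w)\succeq_v\tp(M(v))$. So $M$ certifies $\tp(w)$. Take any $u$ on the last cycle. Then $M(u)$ lies on that cycle too.
\end{proof}

The lemma allows $M(u)=u$, and the two favorites may coincide even if $M(u)\ne u$.

\begin{definition}[Rule \cycleveto]
Compute $M$ and $u$ as in Lemma~\ref{lem:paired}. Among $\tp(u)$ and $\tp(M(u))$, return one that at least half of the voters weakly prefer to the other.
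\end{definition}

\begin{example}
The majority vote is needed. Let $n\ge4$ be even. Suppose that voter $v$ ranks $c_v$ first, followed by the rest of $c_1,\dots,c_n$ in order of increasing index. The procedure pairs $n$ with $n-1$, then $n-2$ with $n-3$, and so on. It therefore certifies both $c_1$ and $c_2$. Place $c_1$ and voter $1$ at the center of a star. Place every other voter $v$ at distance $1$ along her own arm, with $c_v$ a further $\alpha$ along that arm. Then $\SC(c_2)/\SC(c_1)=2+\alpha-(1-\alpha)/(n-1)$. For $\alpha<1$ this exceeds the bound that we prove next.
\end{example}

\section{The Distortion with $n$ Voters}\label{sec:voters}

\begin{theorem}\label{thm:voters}
For every $\alpha\in[0,1]$ and every election with $n\ge2$ voters, the winner $a$ of \cycleveto satisfies
\[
\dist(a)\le 2+\alpha-\frac{2(1-\alpha)}{n}.
\]
\end{theorem}
\begin{proof}
Write $\{u,M(u)\}=\{i,j\}$ so that $a=\tp(i)$, and let $a'=\tp(j)$. Then $M$ certifies $a$ and $a'$, and we have $M(i)=j$ or $M(j)=i$. The set $W=\{v: a\succeq_v a'\}$ contains $i$ and has at least $n/2$ members.

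Fix a metric and a rival $b\ne a$ as in Section~\ref{sec:model}. Define
\[
T=(1+\alpha)r_i,\qquad y_i=T,\qquad y_v=\min\{x_{\tp(v)},T\}\ \text{ for } v\ne i,\qquad z=y_j .
\]
By Lemma~\ref{lem:basic}(ii), we have $x_a\le T$ and
\begin{equation}\label{eq:ysum}
\sum_v y_v\le(1+\alpha)\SC(b).
\end{equation}
By Lemma~\ref{lem:basic}(i), $a\succeq_v\tp(w)$ implies $e_v\le y_w$. Hence $e_v\le g_v$ for every $v$, where
\[
g_v=\begin{cases}\min\{y_{M(v)},z\}&\text{if }v\in W,\\ y_{M(v)}&\text{if }v\notin W.\end{cases}
\]
We first bound $\sum_v g_v$, and then show that the inequalities $e_v\le g_v$ have slack.

\medskip\noindent\emph{Step 1: Combining the matching with the majority.}
Since $M$ is a bijection, $\sum_v g_v\le\sum_v y_v$. Since $z\le T$ and $|W|\ge n/2$, we also have
\[
\sum_v g_v\le|W|\,z+(n-|W|)\,T\le\frac n2\,(T+z).
\]
Average these two bounds with weights $1-2\theta/n$ and $2\theta/n$. Both weights are nonnegative because $n\ge2$. We get
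\begin{equation}\label{eq:step1}
\sum_v g_v\le\Big(1-\frac{2\theta}{n}\Big)\sum_v y_v+\theta(T+z).
\end{equation}

\medskip\noindent\emph{Step 2: The slack at $i$ and $j$.}
We claim that
\begin{equation}\label{eq:step2}
\sum_v(g_v-e_v)\ge\theta(T+z).
\end{equation}
Every term on the left is nonnegative. Lemma~\ref{lem:basic}(iii) gives $e_i\le-(1-\alpha)r_i=-\theta T$, so
\begin{equation}\label{eq:slacki}
g_i-e_i\ge g_i+\theta T.
\end{equation}
This proves the claim if $g_i\ge\theta z$.

Suppose instead that $g_i<\theta z$. As $i\in W$, we then have
\[
0\le g_i=y_{M(i)}<z=y_j\le T .
\]
In particular $M(i)\ne j$, which forces $M(j)=i$ and $j\ne i$. Since $y_{M(i)}<T$, we have $g_i=x_{\tp(M(i))}$. Since $j\neq i$, we have $x_{a'}\ge z>0$. Thus $a'\ne b$, and Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:rj}
(1-\alpha)r_j\ge\theta x_{a'}\ge\theta z.
\end{equation}

If $a'=a$, then $e_j\le-\theta z$ by Lemma~\ref{lem:basic}(iii) and~\eqref{eq:rj}. So $g_j-e_j\ge\theta z$, and adding~\eqref{eq:slacki} proves the claim.

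If $a'\ne a$, then $j\notin W$ and $g_j=y_i=T$. We now use the second certified candidate. Because $a'\succeq_i\tp(M(i))$, we have $d(i,a')\le d(i,\tp(M(i)))\le r_i+g_i$. Therefore
\begin{align*}
e_j&\le d(j,a')+d(i,a')+d(i,a)-r_j &&\text{(triangle inequality)}\\
&\le\alpha r_j+(r_i+g_i)+\alpha r_i-r_j &&\text{(decisiveness, as $a,a'\ne b$)}\\
&=T+g_i-(1-\alpha)r_j\\
&\le g_j+g_i-\theta z &&\text{(by~\eqref{eq:rj}).}
\end{align*}
So $g_j-e_j\ge\theta z-g_i$. Adding~\eqref{eq:slacki} again proves the claim.

\medskip
Finally, subtract~\eqref{eq:step2} from~\eqref{eq:step1} and apply~\eqref{eq:ysum}:
\[
\SC(a)-\SC(b)\le\Big(1-\frac{2\theta}{n}\Big)(1+\alpha)\SC(b)=\Big(1+\alpha-\frac{2(1-\alpha)}{n}\Big)\SC(b).\qedhere
\]
\end{proof}

For even $n$, the proof of~\cite[Theorem 2]{GHS} gives an election with $n$ voters and $n$ candidates in which every candidate has one supporter and distortion at least $2+\alpha-2(1-\alpha)/n$. This is also the case of Lemma~\ref{lem:camps}(a) below in which the camps have equal size and all scores are $1$. When $\alpha=0$, each voter is located at her favorite, so the election is an instance of peer selection.

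\begin{corollary}\label{cor:even}
For every even $n$ and every $\alpha\in[0,1]$, we have $\DV_n(\alpha)=2+\alpha-2(1-\alpha)/n$. The optimal deterministic distortion of peer selection among an even number $n$ of agents is $2-2/n$.
\end{corollary}

An odd electorate cannot be split into equal camps. A different construction, given in Appendix~\ref{app:odd}, works for both parities.

\begin{proposition}\label{prop:alln}
For every $n\ge2$ and $\alpha\in[0,1]$, we have $\DV_n(\alpha)\ge2+\alpha-2/n$. Consequently, $\DV_n(0)=2-2/n$ for every $n\ge2$.
\end{proposition}

\section{The Distortion with $m$ Candidates}\label{sec:candidates}

The saving in Theorem~\ref{thm:voters} vanishes as $n$ grows. This is unavoidable for any rule that always returns a certified candidate, even when $m=3$~\cite[Appendix C]{GHS}. To obtain a saving that depends only on $m$, we first delete some candidates, and ask for a certificate only in the election that remains.

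\subsection{The \prunedveto Rule}

The next lemma measures the effect of a deletion.

\begin{lemma}[Pruning Lemma]\label{lem:prune}
Let $H\subseteq C$ be nonempty, and let $R$ be the number of voters whose favorite is not in $H$. Suppose that $a\in H$ is certified by some bijection in the election restricted to $H$. Let $p=\plu(a)$ be its score in the original election. If $p\ge\beta R$, then in the original election
\[
\dist(a)\le2+\alpha-(1-\alpha)\,\frac{p-\beta R}{n}.
\]
\end{lemma}
\begin{proof}
Let $h(v)$ be the favorite of $v$ in $H$. Let $M$ be a bijection with $a\succeq_v h(M(v))$ for all $v$. Fix a metric and a rival $b\in C\setminus\{a\}$, which need not lie in $H$. Let $c^*\in H$ be closest to $b$, and put
\[
t=x_{c^*},\qquad y_v=\min\{x_{h(v)},x_a\}.
\]
Then $t\le y_v\le x_a$ for every $v$. By Lemma~\ref{lem:basic}, every voter has $e_v\le y_{M(v)}$, and each of the $p$ supporters of $a$ has $e_v\le-\theta x_a\le y_{M(v)}-(t+\theta x_a)$. Hence
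\begin{equation}\label{eq:gain}
\SC(a)-\SC(b)\le\sum_v y_v-p\,(t+\theta x_a).
\end{equation}

If $\tp(v)\in H$, then $y_v\le(1+\alpha)r_v$ by Lemma~\ref{lem:basic}(ii). For each of the other $R$ voters, we have
\[
y_v\le x_{h(v)}\le r_v+d(v,h(v))\le r_v+d(v,c^*)\le2r_v+t.
\]
Averaging this with $y_v\le x_a$ gives
\[
y_v\le\beta(2r_v+t)+(1-\beta)x_a=(1+\alpha)r_v+\beta\,(t+\theta x_a).
\]
Let $\kappa=(p-\beta R)/n\in[0,1]$. Substituting these bounds into~\eqref{eq:gain}, we obtain
\begin{equation}\label{eq:first}
\SC(a)-\SC(b)\le(1+\alpha)\SC(b)-(p-\beta R)(t+\theta x_a)\le(1+\alpha)\SC(b)-\theta\kappa\, n x_a .
\end{equation}
Also, $e_v\le0$ for the supporters of $a$, and $e_v\le x_a$ for everyone else. Since $p\ge\theta\kappa n$,
\begin{equation}\label{eq:second}
\SC(a)-\SC(b)\le(n-p)x_a\le(1-\theta\kappa)\,n x_a .
\end{equation}
Average~\eqref{eq:first} and~\eqref{eq:second} with weights $1-\theta\kappa$ and $\theta\kappa$. The terms in $x_a$ cancel, leaving
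\[
\SC(a)-\SC(b)\le(1-\theta\kappa)(1+\alpha)\SC(b)=\big(1+\alpha-(1-\alpha)\kappa\big)\SC(b).\qedhere
\]
\end{proof}

\begin{definition}[Rule \prunedveto]
List the candidates with positive plurality score as $c_1,\dots,c_k$ in nondecreasing order of score. Let $R_j=\sum_{l\le j}\plu(c_l)$, with $R_0=0$. Choose $j\in\{1,\dots,k\}$ to maximize $\plu(c_j)-\beta R_{j-1}$. Return the winner of \cycleveto in the election restricted to $\{c_j,\dots,c_k\}$.
\end{definition}

\begin{theorem}\label{thm:upper}
For every $\alpha\in[0,1]$ and every election with $m$ candidates, $k$ of which have positive plurality score, the winner $a$ of \prunedveto satisfies
\[
\dist(a)\le2+\alpha-\frac{1-\alpha^2}{2(\gamma^k-1)}\le2+\alpha-\frac{1-\alpha}{2\gamma^m}.
\]
\end{theorem}
\begin{proof}
Let $K$ be the maximum in the definition of the rule, attained at $j$. For every $l\in\{1,\dots,k\}$,
\[
R_l=R_{l-1}+\plu(c_l)\le\gamma R_{l-1}+K.
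\]
By induction, $n=R_k\le K(\gamma^k-1)/\beta$, so $K/n\ge\beta/(\gamma^k-1)$.

The winner has at least $\plu(c_j)$ supporters, and the deleted candidates have $R_{j-1}$ supporters in total. So Lemma~\ref{lem:prune} applies with $p-\beta R\ge K$. This gives the first inequality. The second follows from $k\le m$ and $1-\alpha^2\ge1-\alpha$.
\end{proof}

\subsection{Lower Bounds}

We now show that the saving must be exponentially small. Our elections use the two camps of~\cite[Theorem 2]{GHS}, with two changes: the plurality scores are unequal, and the voters agree on an order within each camp.

\begin{definition}
A \emph{two-camp election} has candidates $A=\{a_1,a_2,\dots\}$ and $B=\{b_1,b_2,\dots\}$, each with at least one supporter. A voter with her favorite in $A$ ranks it first, then the rest of $A$ by increasing index, and then $B$ by increasing index. Voters with favorites in $B$ rank symmetrically. We call these voters $A$-voters and $B$-voters, and denote their numbers by $n_A,n_B>0$.
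\end{definition}

\begin{lemma}\label{lem:camps}
In a two-camp election, let $p=\plu(a_j)$ and $R=\sum_{l<j}\plu(a_l)$. Then
\begin{align*}
\text{(a)}\quad&\dist(a_j)\ge1+\frac{(1+\alpha)n_B-(1-\alpha)p}{n_A}&&\text{for every $j$,}\\
\text{(b)}\quad&\dist(a_j)\ge2+\alpha-\frac{2(p-\beta R)}{n-R}&&\text{for every $j\ge2$.}
\end{align*}
The symmetric bounds hold for the candidates in $B$.
\end{lemma}
\begin{proof}
Both metrics below are given by shortest paths in a graph.

(a) This is the metric of~\cite{GHS}. Put $B$ and all $B$-voters at one point $o$. Join each $A$-voter to her favorite by an edge of length $\alpha$. Join her to $o$, and to every other candidate in $A$, by edges of length $1$.

A path from an $A$-voter to a candidate other than her favorite must use an edge of length $1$. So she is at distance $\alpha$ from her favorite and $1$ from all other candidates. A $B$-voter is at distance $0$ from $B$ and $1+\alpha$ from every candidate in $A$. The metric is therefore consistent and $\alpha$-decisive. The bound follows from
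\[
\SC(b_1)=n_A,\qquad\SC(a_j)=\alpha p+(n_A-p)+(1+\alpha)n_B .
\]

(b) Let $Z=\{a_1,\dots,a_{j-1}\}$. Put $Z$ and its $R$ supporters at one point $o$. Join every other voter to her favorite by an edge of length $\alpha$, and to $o$ by an edge of length $1$. In addition, join each $B$-voter to every other candidate in $B$ by an edge of length $1$.

Each candidate in $A\setminus Z$, together with its supporters, is attached to the rest of the graph only through $o$. The distances from voters to candidates are thus as follows.
\begin{itemize}
\item A supporter of $Z$ is at distance $0$ from $Z$, and $1+\alpha$ from all other candidates.
\item Any other $A$-voter is at distance $\alpha$ from her favorite, $1$ from $Z$, and $2+\alpha$ from all other candidates.
\item A $B$-voter is at distance $\alpha$ from her favorite, $1$ from the rest of $B\cup Z$, and $2+\alpha$ from $A\setminus Z$.
\end{itemize}
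This metric is also consistent and $\alpha$-decisive. The bound follows from $\SC(a_1)=n-R$ and
\[
\SC(a_j)=(1+\alpha)R+\alpha p+(2+\alpha)(n-R-p)=(2+\alpha)(n-R)-2(p-\beta R).\qedhere
\]
\end{proof}

The quantity $p-\beta R$ in part (b) is the one that appears in the Pruning Lemma. We choose the scores so that it vanishes.

\begin{theorem}\label{thm:lower}
For every $m\ge4$ and $\alpha\in[0,1]$,
\[
\DC_m(\alpha)\ge2+\alpha-\frac{1-\alpha}{2\gamma^{\lfloor m/2\rfloor-2}} .
\]
\end{theorem}
\begin{proof}
The bounds in Lemma~\ref{lem:camps} depend only on the shares $\plu(c)/n$, and they are continuous in these shares. Since $\DC_m(\alpha)$ is a supremum over all $n$, we may use any positive real shares that sum to $1$.

First let $m=2\ell$. Give the candidates in each camp the shares
\[
w_1=w_2=\frac1{4\gamma^{\ell-2}},\qquad w_j=\beta\,(w_1+\dots+w_{j-1})\quad\text{for }3\le j\le\ell .
\]
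From the second partial sum onward, the partial sums grow by a factor of $\gamma$ at each step. So each camp has total share $1/2$. By Lemma~\ref{lem:camps}(a), the first two candidates of each camp have distortion at least $2+\alpha-2(1-\alpha)w_1$, which is the claimed value. By Lemma~\ref{lem:camps}(b), all other candidates have distortion at least $2+\alpha$.

For $m=2\ell+1$, divide the share of $a_\ell$ equally between $a_\ell$ and a new candidate $a_{\ell+1}$. If $\ell=2$, both have share less than $w_1$, and we use part (a). If $\ell\ge3$, both satisfy $p\le\beta R$, and we use part (b). The bounds for the other candidates do not change.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove~\eqref{eq:new}. Since $3/2\le\gamma\le2$, they give $\DC_m(\alpha)=2+\alpha-(1-\alpha)e^{-\Theta(m)}$ with implied constants independent of $\alpha$.

The randomized rule \smartdict has expected distortion at most $2+\alpha-2/m$~\cite[Theorem 3]{GHS}. At $\alpha=0$ this is not below the lower bound in~\eqref{eq:old}, so it did not separate randomized from deterministic rules. Two-camp elections provide the separation.

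\begin{corollary}\label{cor:separation}
For every $m\ge3$, we have $\DC_m(0)>2-2/m$. Hence, at $\alpha=0$, \smartdict has strictly smaller distortion than every deterministic rule.
\end{corollary}
\begin{proof}
At $\alpha=0$, the bounds of Lemma~\ref{lem:camps} are (a) $1+(n_B-p)/n_A$ and (b) $2-(2p-R)/(n-R)$. Both are invariant under scaling, so we may use rational scores.

For $m=3$, give $A$ the scores $(7,12)$ and $B$ the score $14$. Then $a_1$, $a_2$, and $b_1$ have distortion at least $26/19$, $35/26$, and $19/14$, by (a), (b), and (a), respectively. All three values exceed $4/3$.

For $m=2\ell\ge4$, give both camps the scores $(1-\eta,1+\eta,1,\dots,1)$. For $\eta>0$, the first candidate of each camp has distortion at least $2-(1-\eta)/\ell>2-2/m$ by (a). For any other candidate, the value of (b) at $\eta=0$ is $2-(2-R)/(m-R)$. This exceeds $2-2/m$ because $R>0$ and $m>2$. The strict inequality persists for small rational $\eta>0$.

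For $m=2\ell+1\ge5$, choose a rational $y$ with $2/m<y<1/2$. Give $A$ the score $y$ followed by $\ell$ ones, and give $B$ exactly $\ell$ ones. By (a), $a_1$ has distortion at least $2-2y/(\ell+y)$, and every candidate in $B$ has distortion at least $2-(1-y)/\ell$. These values exceed $2-2/m$ because $y<1/2$ and $y>1/m$, respectively. Each remaining candidate has $p=1$ and $R\ge y$. Bound (b) is increasing in $R$ since $n>2$, so it is at least $2-(2-y)/(2\ell)$. This exceeds $2-2/m$ because $y>2/m$.
\end{proof}

\section{Other Related Work}\label{sec:related}

Anagnostides, Fotakis, and Patsilinakos~\cite{AFP} use linear programming to compute an instance-optimal candidate for $\alpha$-decisive metrics. They exhibit a profile on which this candidate does much better than \plumatching. Their rule attains $\min_a\dist(a)$, so all of our upper and lower bounds also describe its worst case. Abbaszadeh et al.~\cite{AALS} study ballots that report preference intensities. Cembrano and Shahkarami~\cite{CS} study peer selection of committees on the line, where the optimal single winner can be read off from the rankings.

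For randomized rules and $\alpha=1$, Charikar and Ramakrishnan~\cite{CR} proved a lower bound of $2.1126$ as $m\to\infty$. Their analysis describes a metric by the distances from the optimal candidate to the others, as we do with the values $x_c$. Charikar et al.~\cite{CRWW} gave the first constant upper bound below $3$. After improvements by Frank~\cite{Frank}, Ye~\cite{Ye}, and Shah~\cite{Shah}, Cai et al.~\cite{Cai} reached $2.1248$. These upper bounds concern lotteries and do not apply to deterministic rules.

\section{Discussion}\label{sec:disc}

Whenever $\alpha<1$, a deterministic rule can beat $2+\alpha$ if either the number of voters or the number of candidates is bounded. The two cases behave differently. For fixed $\alpha<1$, the best possible saving is of order $1/n$ in the first case and exponentially small in $m$ in the second. The difference arises because a large electorate can give geometrically growing plurality scores to a few candidates.

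The main remaining question is the exponent in~\eqref{eq:new}. The analysis of \prunedveto allows all $m$ candidates to form one geometric sequence, whereas the lower bound spends half of the candidates on each camp. We conjecture that the lower bound has the right exponent, that is, $2+\alpha-\DC_m(\alpha)=\gamma^{-m/2+o(m)}$ for each fixed $\alpha<1$. It would also be interesting to find the exact optimum for odd $n$. There our bounds place the saving between $2(1-\alpha)/n$ and $2/n$. Proposition~\ref{prop:alln} uses candidates without supporters, so peer selection among an odd number of agents also remains open.

\appendix
\section{Proof of Proposition~\ref{prop:alln}}\label{app:odd}

\begin{proof}
The voters are $1,\dots,n$, and the candidates are $c_1,\dots,c_n$ and $f_0,\dots,f_n$. Voter $v$ has the ranking
\[
c_v\;\succ\; f_{v-1}\succ\dots\succ f_0\;\succ\;(\text{the other }c_l\text{ in any order})\;\succ\; f_n\succ\dots\succ f_v .
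\]
For each $t\in\{0,\dots,n\}$ we define a metric that favors $f_t$. Let $\rho=2/(1+\alpha)\in[1,2]$. Put $r_v=\rho$ for $v\le t$, and $r_v=1$ for $v>t$. Join each voter $v$ to each candidate $c$ by an edge of length
\[
L(v,c)=\begin{cases}
\alpha r_v&\text{if $c=c_v$ (a \emph{short} edge),}\\
r_v&\text{if $c\ne c_v$ and $c\succeq_v f_t$ (a \emph{medium} edge),}\\
(2+\alpha)r_v&\text{if $f_t\succ_v c$ (a \emph{long} edge).}
\end{cases}
\]
These lengths are consistent with the rankings and $\alpha$-decisive. We must show that the shortest-path metric preserves them. By induction on the number of edges in a path, it suffices to check that
\begin{equation}\label{eq:hop}
L(v,c)\le L(v,c')+\Sigma,\qquad\text{where }\Sigma=L(v',c')+L(v',c),
\end{equation}
for all $v'\ne v$ and $c'\ne c$. We use three observations.
\begin{enumerate}
\item We have $\Sigma\ge(1+\alpha)r_{v'}$, since only one edge at $v'$ is short.
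\item $L(v',c_v)$ equals $\rho$ if $v'\le t$, and equals $2+\alpha$ if $v'>t$.
\item If $v\le t$ and $(v,c)$ is long, then $c=f_l$ for some $l<t$. In that case, $L(v',c)\ge\rho$ if $v'\le t$, and $L(v',c)=2+\alpha$ if $v'>t$.
\end{enumerate}
Inequality~\eqref{eq:hop} is trivial if $L(v,c')\ge L(v,c)$. This leaves two cases.

Suppose that $(v,c')$ is short, so $c'=c_v$. Then $\Sigma\ge2$, by observation 1 if $v'\le t$ and by observation 2 otherwise. This proves~\eqref{eq:hop} if $(v,c)$ is medium or if $v>t$. If $(v,c)$ is long and $v\le t$, then observations 2 and 3 give $\Sigma\ge2\rho$, as required.

Suppose that $(v,c')$ is medium and $(v,c)$ is long. We need $\Sigma\ge(1+\alpha)r_v$. This follows from observation 1 unless $v\le t<v'$. In that case, observation 3 gives $\Sigma\ge2=(1+\alpha)r_v$.

We now compare social costs. In the metric with $t=0$, we have $\SC(f_0)=n$, $\SC(f_n)=(2+\alpha)n$, and $\SC(c_v)=(2+\alpha)n-2$ for every $v$. In the metric with $t\ge1$, we have $\SC(f_t)=\sum_v r_v\ge n$. The edge to $f_{t-1}$ is medium for voter $t$ and long for every other voter. Hence
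\[
\SC(f_{t-1})=(2+\alpha)\SC(f_t)-(1+\alpha)\rho=(2+\alpha)\SC(f_t)-2 .
\]
So every candidate has distortion at least $2+\alpha-2/n$. For $\alpha=0$, Theorem~\ref{thm:voters} gives the matching upper bound.
\end{proof}

\end{document}
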